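\documentclass{article}
\usepackage{amsmath}
\begin{document}
\title{
VECTOR HYBRIDS IN $e^+e^-$ ANNIHILATION: \\
AN OPTIMAL BOUND on the MINIMUM SIGNAL
}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper I ask how small the $e^+e^-$ signal of a narrow vector hybrid can be, if nothing is assumed about its coupling to the photon. For unitary pole amplitudes with any number of channels and overlapping resonances, I derive an exact lower bound on the structure that a resonance must produce in its dominant decay mode, and construct amplitudes that attain it. The bound extends Fano's interference zero to finite widths. For a state with a single decay mode it gives $\sigma_{\min}/\sigma_{\max}\le 1-(1-t)^3/(1+t)$, where $t<1$ is the ratio of the background and resonant time delays. As an application I consider the 20~MeV wide flux-tube $\omega$ hybrid at 1.5~GeV. Published $3\pi$ data disfavor this state, whatever its electronic width.
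\end{abstract}

\section{Introduction}

The theoretical case for hybrid mesons is now strong, and lattice QCD finds a $1^{--}$ nonet in the lightest hybrid multiplet.\cite{Dudek} In a review written for DAFNE, Barnes\cite{Barnes} stressed that the flux-tube model\cite{CP} makes these vectors unusually narrow. An $\omega_H$ at 1.5~GeV would be about 20~MeV wide and would decay almost entirely to $\rho\pi$. He proposed a search in $e^+e^-$ annihilation, and noted that a null result would cast doubt on the light exotic candidates.

The difficulty with this proposal is that the production rate is unknown. A hybrid is expected to couple weakly to the photon, and it overlaps the broad 2S and D quarkonia, with which it mixes and interferes. A null result can therefore be blamed on a small coupling or an unlucky phase.

Here I show that unitarity limits this freedom. A sufficiently narrow state whose main decay mode is produced in $e^+e^-$ annihilation must leave a structure in that mode, and the least possible size of the structure can be found exactly. I will first summarize what is known about hybrid production and line shapes, then state and derive the bound, and finally compare it with data.

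\section{Recent developments in the search for vector hybrids}

\subsection{Production}

Existing treatments of vector hybrid production rely on models of mixing. Donnachie and Kalashnikova\cite{DK} argued from decay patterns for a ``hidden'' hybrid, strongly mixed with the 2S and D states. Frabetti {\it et al.}\cite{E687} showed that a narrow state with no photon coupling can appear as a dip by mixing with a broad one. Swanson\cite{Swanson} calculated the mixing in a constituent gluon model, and estimated production at about 1\% of the strength of conventional mesons. These studies give the signal for particular couplings. To interpret a null search we need its minimum over all couplings.

\subsection{Line shapes}

For an isolated resonance on a constant background the answer is due to Fano.\cite{Fano} With one open channel the cross section is proportional to $(\epsilon+q)^2/(1+\epsilon^2)$, where $\epsilon=2(E-M)/\Gamma$, so it has a zero whatever the production parameter $q$. Fano and Cooper\cite{FC} and Starace\cite{Starace} gave the multichannel forms. Related dips near hadronic thresholds were explained by Dong {\it et al.}\cite{DGZ} and Baru {\it et al.}\cite{Baru}

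The zero need not survive when resonances overlap. Consider one channel containing a second state of the same mass and width $k\Gamma$, with S matrix and production amplitude
\begin{equation}
S=\frac{(\epsilon-i)(\epsilon-ik)}{(\epsilon+i)(\epsilon+ik)}\ ,\qquad
F=\frac{\epsilon^2+k}{(\epsilon+i)(\epsilon+ik)}\ .
\label{example}
\end{equation}
These obey Watson's theorem, but $|F|^2$ only varies between $1$ and $4k/(1+k)^2$.

Overlapping resonances were treated by Mies\cite{Mies} and by Magunov {\it et al.}\cite{Magunov} The closest work I know is that of Mizuyama,\cite{Mizuyama} who writes a multichannel production rate exactly in Fano's form, with a complex, energy-dependent $q$, and limits the depth of a dip from above. I know of no earlier lower bound on the structure for overlapping resonances, which is what a search requires.

\section{The minimum signal of a vector resonance}

\subsection{Amplitudes}

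Take any finite number of $1^{--}$ hadronic channels $c$, with S matrix $S(E)$ and $e^+e^-$ amplitudes $F_c(E)$, normalized so that $\sigma_c=|F_c|^2$. A bar denotes complex conjugation. I make two assumptions.

\begin{itemize}
\item[(i)] $S$ and $F$ are rational functions of $E$, bounded for ${\rm Im}\,E\ge0$.
\item[(ii)] For real $E$, $S$ is unitary and symmetric, and $F=S\bar F$.
\end{itemize}

The second assumption is unitarity and time reversal, at lowest order in the photon coupling.\cite{Watson} The first is the pole approximation. Threshold branch points are covered only insofar as they are represented by additional poles. One may equally use $s$ in place of $E$.

This class contains every constant-width K-matrix model,\cite{Aitchison}
\begin{equation}
S=1-iG^T(E-H)^{-1}G,\qquad
F=G^T(E-H)^{-1}f+\tfrac12(1+S)f',
\end{equation}
where $H={\cal M}-\frac i2GG^T$. The symmetric mass matrix ${\cal M}$, the decay couplings $G$, and the photon couplings $f$ and $f'$ to the levels and the continuum are real and otherwise arbitrary. Constant background phases are also allowed. In particular we make no assumption about 2S--D--hybrid mixing.

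Let the state of interest be a simple pole of $\det S$ at $z=M-i\Gamma/2$. Let the other poles, repeated according to multiplicity, be $z_j=M_j-i\Gamma_j/2$. The isolation of the state is measured by
\begin{equation}
\kappa=\prod_j\kappa_j\ ,\qquad
\kappa_j^2=\left|\frac{z-z_j}{z-\bar z_j}\right|^2
=1-\frac{\Gamma\Gamma_j}{(M-M_j)^2+\frac14(\Gamma+\Gamma_j)^2}\ .
\label{kappa}
\end{equation}
We shall see that the residue of $S$ at $z$ is, up to a phase,
\begin{equation}
{\rm Res}\,S=\frac{\beta}{\kappa}\,\Gamma\,vv^T,\qquad |v|=1,\qquad \kappa\le\beta\le1\ .
\label{res}
\end{equation}
As usual the branching fractions are $b_c=|v_c|^2$.

Suppose we observe a set $C$ of channels, such as the $3\pi$ Dalitz plot. Its cross section is $\sigma=|F_C|^2$ and its branching fraction is $b=|v_C|^2>0$. Put $u=v_C/\sqrt b$. The part of $\sigma$ orthogonal to the decay amplitude of the resonance is $\sigma_\perp=\sigma-|u^\dagger F_C|^2$, which vanishes if $C$ is a single channel. Brackets will denote the Breit--Wigner average,
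\begin{equation}
\langle g\rangle=\frac{\Gamma}{2\pi}\int_{-\infty}^{\infty}\frac{g(E)\,dE}{(E-M)^2+\Gamma^2/4}\ .
\end{equation}
Since $F(\bar z)=\langle F\rangle$, the Schwarz inequality bounds the following two quantities by cross sections:
\begin{align}
\eta&\equiv|F_C(\bar z)|^2-|u^\dagger F_C(\bar z)|^2\ \le\ \langle\sigma_\perp\rangle\ ,\nonumber\\
\xi&\equiv\Big|\sum_{c\notin C}\bar v_cF_c(\bar z)\Big|\ \le\ \sum_{c\notin C}\sqrt{b_c\langle\sigma_c\rangle}\ .
\label{etaxi}
\end{align}
Both vanish when $C$ is a single channel with $b=1$.

\subsection{The bound}

Let $\sigma_{\max}$ be any upper bound on $\sigma$ for real $E$, and let $\sigma_{\min}$ be the infimum of $\sigma$. To locate the structure near the resonance we also introduce a local floor,
\begin{equation}
\sigma_*=\langle\sigma\rangle-2\,|\langle\sigma\det S\rangle|\ .
\end{equation}
For any constant $\lambda$, and with $x_+=\max(x,0)$, it satisfies
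\begin{equation}
\sigma_*\ge\sigma_{\min}\ ,\qquad
\sigma_*\ge\lambda-3\langle(\lambda-\sigma)_+\rangle-\langle(\sigma-\lambda)_+\rangle\ .
\label{floor}
\end{equation}
Thus a cross section that stays close to $\lambda$ for several widths around $M$ has a floor not far below $\lambda$.

The main result is the following. {\it Assume (i) and (ii), and let $y^2=\kappa^2\sigma_{\max}-\eta$. If $y>0$ and $\sqrt b\,y>\xi$, then}
\begin{equation}
\sigma_{\max}-\sigma_{\min}\ \ge\ \sigma_{\max}-\sigma_*\ \ge\
\Delta\equiv\frac{4\beta\sqrt b\,(\sqrt b\,y-\xi)\,(y+\beta\sqrt b\,\xi)}{(1+\beta b)^2}\ .
\label{main}
\end{equation}
{\it For a single observed channel the bound is optimal.}

In this range $\Delta$ increases with $y$ and $\beta$ and decreases with $\xi$. We may therefore replace $\beta$ by $\kappa$, and $\eta$ and $\xi$ by their upper bounds (\ref{etaxi}). The result then contains only pole positions, the branching fractions of the one state, and measurable cross sections. No photon coupling appears, and neither does any coupling of the other resonances.

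Two special cases are useful. If only one channel exists then $\beta=b=1$, and
\begin{equation}
\sigma_{\min}/\sigma_{\max}\le1-\kappa^2\ .
\label{elastic}
\end{equation}
At $\kappa=1$ this is Fano's zero, and the example (\ref{example}) attains it. If the state has one decay mode, while the other resonances decay to any number of channels, then
\begin{equation}
\sigma_{\min}/\sigma_{\max}\le1-\frac{4\kappa^3}{(1+\kappa)^2}\ .
\label{onemode}
\end{equation}

We do not even need the individual pole positions. At $E=M$ the state contributes $4/\Gamma$ to the total time delay $d\arg\det S/dE$. Relative to this, the other poles contribute
\begin{equation}
t=\sum_jt_j\le\sum_j\frac{\Gamma}{\Gamma_j}\ ,\qquad
t_j=\frac{\Gamma\Gamma_j}{4|M-z_j|^2}\ .
\label{tdef}
\end{equation}
Equation (\ref{kappa}) reads $\kappa_j^2=(1-2t_j+x_j)/(1+2t_j+x_j)$, with $x_j=\Gamma^2/(4|M-z_j|^2)\ge t_j^2$. For $t<1$ this gives $\kappa_j\ge(1-t_j)/(1+t_j)$. Multiplying these factors one at a time, we find $\kappa\ge(1-t)/(1+t)$. Hence (\ref{onemode}) implies
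\begin{equation}
\sigma_{\min}/\sigma_{\max}\le1-\frac{(1-t)^3}{1+t}\ .
\label{delay}
\end{equation}
The right side is $0.18$, $0.34$ and $0.57$ for $t=0.05$, $0.1$ and $0.2$.

\subsection{Derivation}

The variable $w=(E-\bar z)/(E-z)$ maps the upper half plane to the unit disc, sends $\bar z$ to $0$, and turns $\langle\cdot\rangle$ into the uniform average over the circle. If $A=A_0+A_1w+\dots$ is analytic in the closed disc, then $\langle A\rangle=A_0$ and $\langle\bar wA\rangle=A_1$. Up to a constant phase, $\det S$ equals
\begin{equation}
\Theta(w)=w\,\theta(w)\ ,\qquad\theta(0)=\kappa\ ,
\end{equation}
where $\theta$ is analytic in the closed disc and has unit modulus on the circle.

Call a vector function $A$ {\it admissible} if both $A$ and its partner $D=\Theta\bar A$ extend analytically from the circle to the closed disc. By (ii), the partner of $F$ is $({\rm adj}\,S)F$ up to a constant phase, where ${\rm adj}\,S=S^{-1}\det S$. Any set of components of $F$ is therefore admissible. Below, $A\cdot D$ is the scalar product without conjugation.

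\medskip\noindent{\it Step 1: the residue.}
Since $\det S$ has a simple zero at $w=0$, the symmetric matrix $S(0)$ has a one-dimensional kernel. Let the unit vector $\bar v$ span it. Then
\begin{equation}
{\rm adj}\,S(0)=\beta e^{i\chi}\,\bar v\,v^\dagger
\label{adj}
\end{equation}
for some $\beta>0$ and some phase $\chi$. On the circle ${\rm adj}\,S$ is unitary, so $\beta\le1$ by the maximum principle. Differentiating the determinant gives
\begin{equation}
\kappa=|{\rm tr}\,[{\rm adj}\,S(0)\,S'(0)]|=\beta\,|v^\dagger\langle\bar wS\rangle\bar v|\le\beta\ .
\end{equation}
Unitarity and symmetry imply that $S(E)$ is the complex conjugate of $S(\bar E)^{-1}$. Near $E=z$ we have $|\det S(\bar E)|\simeq\kappa|E-z|/\Gamma$, and (\ref{res}) follows from (\ref{adj}).

Now take $A=F_C$, and set $a=|u^\dagger A_0|$ and $d=|D_0|$. By (\ref{adj}), $D_0$ is parallel to $\bar u$ and $d=\beta\sqrt b\,|v^\dagger F(0)|$. Splitting $v^\dagger F(0)$ into channels inside and outside $C$, we obtain
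\begin{equation}
|A_0|^2=a^2+\eta\ ,\qquad|A_0\cdot D_0|=ad\ ,\qquad|d-pa|\le\delta\ ,
\label{step1}
\end{equation}
where $p=\beta b\le1$ and $\delta=\beta\sqrt b\,\xi$.

\medskip\noindent{\it Step 2: moments.}
For any admissible $A$, the function $\Theta|A|^2=A\cdot D$ is analytic in the disc, and $\Theta(0)=0$. Hence
\begin{equation}
\langle\Theta|A|^2\rangle=A_0\cdot D_0\ ,\qquad
\langle\Theta^n|A|^2\rangle=0\quad(n\ge2)\ .
\label{moments}
\end{equation}
The functions $1$ and $\Theta$ are orthonormal, and $\langle\bar\Theta A\rangle=\bar D_0$. Bessel's inequality then gives
\begin{equation}
|A_0|^2+|D_0|^2\le\langle|A|^2\rangle\ .
\label{bessel}
\end{equation}

To prove (\ref{floor}), choose $\gamma$ so that $e^{i\gamma}\langle\Theta\sigma\rangle\le0$. For $0<\rho<1$ the Poisson kernel $P=\sum_{n=-\infty}^{\infty}\rho^{|n|}(e^{i\gamma}\Theta)^n$ is positive and has unit average. By (\ref{moments}),
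\begin{equation}
\sigma_{\min}\le\langle P\sigma\rangle=\langle\sigma\rangle-2\rho\,|\langle\Theta\sigma\rangle|\ ,
\end{equation}
and $\rho\to1$ gives the first inequality. For the second, write $\sigma_*=\lambda+\langle K(\sigma-\lambda)\rangle$ with $K=1+2\,{\rm Re}\,(e^{i\gamma}\Theta)$, and use $-1\le K\le3$.

\medskip\noindent{\it Step 3: a flat cross section.}
Suppose that $A$ is admissible and that $|A|^2$ equals a constant $\sigma_0>0$ on the circle. I claim that
\begin{equation}
A_0\cdot D_0=0\ ,\qquad|A_0|^2+|D_0|^2\ge\kappa^2\sigma_0\ .
\label{flat}
\end{equation}
The identity $A\cdot D=\sigma_0w\theta$ holds throughout the disc. Its first two Taylor coefficients give $A_0\cdot D_0=0$ and $A_1\cdot D_0+A_0\cdot D_1=\kappa\sigma_0$.

Consider the vector $T=w\bar D_0+\theta A_0$. Because $A_0\cdot D_0=0$, we have $|T|^2=|A_0|^2+|D_0|^2$ on the circle. Also $\langle\theta\bar A\rangle=\langle\bar wD\rangle=D_1$, so
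\begin{equation}
{\rm Re}\,\langle T^\dagger A\rangle={\rm Re}\,\big(D_0\cdot A_1+\overline{A_0\cdot D_1}\big)=\kappa\sigma_0\ .
\end{equation}
The Schwarz inequality now proves (\ref{flat}).

\medskip\noindent{\it Step 4: filling in the cross section.}
Any cross section can be made flat by adding one fictitious channel. Let $N$ be the total number of poles. On the circle $\Theta$ is a constant phase times $w^N\bar Q/Q$, where $Q=\prod_j\big(1-\overline{w(\bar z_j)}\,w\big)$ has no zeros in the closed disc. A scalar $g$ is admissible exactly when $Qg$ and $w^N\overline{Qg}$ are both analytic, that is, when $Qg$ is a polynomial of degree at most $N$.

It follows that $|Q|^2(\sigma_{\max}-\sigma)$ is a nonnegative trigonometric polynomial of degree at most $N$. By the Fej\'er--Riesz theorem,\cite{RN} it is the squared modulus of a polynomial of degree at most $N$. Dividing that polynomial by $Q$ gives an admissible scalar $B$ with
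\begin{equation}
|B|^2=\sigma_{\max}-\sigma\ .
\end{equation}

Let $a'$ and $d'$ be the moduli of $B$ and of its partner at $w=0$. Applying (\ref{flat}) to the vector $(F_C,B)$ and using (\ref{step1}), we find
\begin{equation}
a'd'=ad\ ,\qquad Y^2\equiv a^2+d^2+a'^2+d'^2\ge\kappa^2\sigma_{\max}-\eta=y^2\ .
\label{Y}
\end{equation}
Applying (\ref{moments}) and (\ref{bessel}) to $B$ gives
\begin{equation}
\sigma_{\max}-\sigma_*=\langle|B|^2\rangle+2|\langle\Theta|B|^2\rangle|\ge(a'+d')^2=Y^2-(a-d)^2\ .
\label{gap}
\end{equation}

\medskip\noindent{\it Step 5: unitarity limits $a-d$.}
By (\ref{Y}), $Y^2=(a+d)^2+(a'-d')^2$, so $a+d\le Y$. The identity
\begin{equation}
(1+p)(a-d)=(1-p)(a+d)+2(pa-d)
\end{equation}
and (\ref{step1}) then give $(1+p)|a-d|\le(1-p)Y+2\delta$. Substituting in (\ref{gap}),
\begin{equation}
\sigma_{\max}-\sigma_*\ge\frac{4(pY-\delta)(Y+\delta)}{(1+p)^2}\ .
\end{equation}
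We have $Y\ge y$, and $py>\delta$ by hypothesis. The right side therefore only decreases when $Y$ is replaced by $y$. This proves (\ref{main}).

\subsection{Saturation}

Fix $0<\kappa<\beta\le1$, $0<b\le1$ and $\sigma_{\max}>0$, and put $y=\kappa\sqrt{\sigma_{\max}}$. Fix also $0\le\xi\le\sqrt b\,y$, with $\xi=0$ if $b=1$. We now construct a model with these parameters that attains (\ref{main}).

With $\mu=\kappa/\beta$ and $r^2=(1-\mu^2)(1-\beta^2)$, take the three-channel S matrix
\begin{equation}
S=\frac{-1}{1-\kappa w}
\begin{pmatrix}w(\mu-\beta w)&rw\\ rw&\beta-\mu w\end{pmatrix}\oplus1\ .
\end{equation}
It is symmetric. It is unitary on the circle, since its columns are orthogonal there and $|\mu-\beta w|^2+r^2=|1-\kappa w|^2$. Its determinant is $w(\kappa-w)/(1-\kappa w)$, so there is one other resonance, with mass $M$ and width $\Gamma(1+\kappa)/(1-\kappa)$. Finally $S(0)={\rm diag}(0,-\beta,1)$, so $v=(1,0,0)$ and $\beta$ has the stated value.

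For any real vector $f$, the amplitude $F=(1+S)f$ satisfies (ii). It has
\begin{equation}
F_1=\frac{f_1-mw+\beta f_1w^2}{1-\kappa w}\ ,\qquad F_3=2f_3\ ,
\end{equation}
with $m=(\kappa+\mu)f_1+rf_2$. For $\beta<1$ we can choose $m$ freely. For $\beta=1$ the channels decouple, and the same $F_1$ and $F_3$, with $F_2=0$, satisfy (ii) for every real $m$.

Now rotate channels 1 and 3 so that the observed amplitude is $A=\sqrt b\,F_1+\sqrt{1-b}\,F_3$, which has branching fraction $b$. Set
\begin{equation}
a=\frac{y+\delta}{1+p}\ ,\qquad d=\frac{py-\delta}{1+p}\ ,\qquad f_1=\sqrt b\,a-\xi\ .
\end{equation}
Then $\beta\sqrt b\,f_1=d$, and $f_3$ and $m$ can be chosen to give
\begin{equation}
A=\frac{a-\sqrt{\sigma_{\max}}\,w+dw^2}{1-\kappa w}\ .
\end{equation}
(For $b=1$ we already have $f_1=a$, and $f_3$ is not needed.) Since $v^\dagger F(0)=f_1$, the unobserved channels contribute $f_1-\sqrt b\,a=-\xi$ to this sum, as required. Using $a+d=\kappa\sqrt{\sigma_{\max}}$ and $w=e^{i\varphi}$, we find
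\begin{equation}
\sigma=\sigma_{\max}-4ad\,\frac{\sin^2\varphi}{\sin^2\varphi+(\cos\varphi-\kappa)^2}\ .
\end{equation}
The fraction takes all values from 0 to 1, and $4ad=\Delta$. Equality therefore holds in (\ref{main}).

At $\xi=\sqrt b\,y$ this cross section is exactly flat, so the hypothesis $\sqrt b\,y>\xi$ cannot be relaxed. Letting $\beta\to\kappa$ shows that (\ref{onemode}) is optimal. So is (\ref{delay}), because $\kappa=(1-t)/(1+t)$ in this model.

\subsection{Distant peaks}

In practice $\sigma$ has tall peaks far from $M$, and a constant upper bound is wasteful. We can divide these peaks out. For any subset of the other poles, choose points $\zeta_j\ne z$ in the lower half plane, and let
\begin{equation}
W(E)=W_0\prod_j\frac{E-\zeta_j}{E-z_j}\ ,\qquad h=\frac{\sigma}{|W|^2}\ .
\end{equation}
The function $\Theta_W=\Theta\bar W/W$ is $\Theta$ with each chosen $z_j$ replaced by $\zeta_j$. With respect to $\Theta_W$, the amplitude $F_C/W$ is admissible, and its partner is $D/W$. Thus $A_0$ and $D_0$ are divided by the same number, and Steps 2--5 are unchanged.

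It follows that (\ref{floor}) and (\ref{main}) hold for $h$, with its floor $h_*$ defined using $\Theta_W$. The factor $\kappa$ in $y$ becomes $\kappa_W$, which is (\ref{kappa}) evaluated with the $\zeta_j$. The cross sections in (\ref{etaxi}) are divided by $|W|^2$, and $\beta$ keeps its original value.

\section{Narrow hybrids and the $3\pi$ data}

Consider first the three-state isoscalar sector tabulated by Barnes,\cite{Barnes} and take his widths to be those of the physical poles. The $\omega_H(1500)$ has $\Gamma\approx20$~MeV, with $\rho\pi:\omega\eta=20:1$, and the 2S and D states have widths of 378 and 542~MeV. Wherever these two states lie, (\ref{tdef}) gives $t\le0.0898$ and hence $\kappa\ge0.835$. If $\langle\sigma_{\omega\eta}\rangle\le0.1\,\sigma_{\max}$, then (\ref{main}) gives $\Delta\ge0.67\,\sigma_{\max}$. The $\rho\pi$ cross section must therefore vary by at least a factor of three, for any photon couplings.

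The isovector sector is quite different. For the tabulated $\rho_H(1500)$, with $\Gamma\approx150$~MeV, the 2S and D poles give $\kappa\approx0.23$. The guaranteed variation is then only about 3\%, so the bound does not conflict with a broad hidden hybrid.\cite{DK}

We can compare the isoscalar case with the SND measurement of $e^+e^-\to\pi^+\pi^-\pi^0$.\cite{SND20} To cover the $\omega$ and $\phi$ peaks I use the envelope (with $E$ in MeV)
\begin{equation}
|W|^2=5.5~{\rm nb}\times\frac{(E-783)^2+200^2}{(E-783)^2+4.3^2}\times\frac{(E-1019)^2+50^2}{(E-1019)^2+2.1^2}\ .
\end{equation}
This lies above the light-meson $3\pi$ data,\cite{SND20,SND03,BaBar} and I assume $h\le1$ for all real $E$. The factors in Table~1 multiply to $0.66$. To leave room for heavier states I take $\kappa_W^2=0.64$ and $\beta\ge0.8$.

\begin{table}[h]
\centering
\caption{\it Isolation factors for $M=1500$~MeV and $\Gamma=20$~MeV. Resonance parameters are PDG central values.\cite{PDG}}
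\vskip 0.1 in
\begin{tabular}{|l|c|c|c|}
\hline
 & $M_j$ (MeV) & $\Gamma_j$ (MeV) & $\kappa_j^2$ \\
\hline\hline
$\omega(1420)$ & 1410 & 290 & 0.819 \\
$\omega(1650)$ & 1670 & 315 & 0.889 \\
$\phi(1680)$ & 1680 & 150 & 0.924 \\
envelope, $\omega$ & 783 & 400 & 0.986 \\
envelope, $\phi$ & 1019 & 100 & 0.991 \\
\hline
\end{tabular}
\end{table}

The isoscalar part of $\sigma_\perp$ is bounded by the $\rho(1450)\pi$ component found by SND, whose Breit--Wigner average is below 0.3~nb.\cite{SND20} The $\omega\eta$ data\cite{SND16} give $\langle\sigma_{\omega\eta}\rangle<0.5$~nb. In units of the envelope, which is 6.0~nb at 1.5~GeV, we may thus take $\eta=0.05$ and $\xi=0.063$. With $b=20/21$, (\ref{main}) gives $\Delta\ge0.56$, so the hybrid requires
\begin{equation}
h_*\le0.44\ .
\label{need}
\end{equation}

\begin{table}[h]
\centering
\caption{\it SND cross sections near 1.5~GeV,\cite{SND20} with the Breit--Wigner weight of a 25~MeV bin centered on each point. Statistical errors are about 5\%.}
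\vskip 0.1 in
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$E$ (MeV) & 1425 & 1450 & 1475 & 1500 & 1525 & 1550 & 1575 \\
\hline\hline
$\sigma_{3\pi}$ (nb) & 4.06 & 4.10 & 4.30 & 4.44 & 4.52 & 4.63 & 4.71 \\
$h$ & 0.66 & 0.67 & 0.71 & 0.74 & 0.76 & 0.78 & 0.80 \\
weight & 0.014 & 0.032 & 0.132 & 0.570 & 0.132 & 0.032 & 0.014 \\
\hline
\end{tabular}
\end{table}

The nearest data are listed in Table~2, and I let each point represent its bin. The other points between 1175 and 1650~MeV have $h\ge0.66$ and total weight 0.044. The remaining weight is 0.029, and there I allow any $h$ between 0 and 1. With $\lambda=0.74$ in (\ref{floor}), this gives
\begin{equation}
h_*\big|_{\rm expt.}\ge0.74-3(0.032)-0.024=0.62\ .
\end{equation}
SND attribute 16\% of the cross section at 1.45~GeV to the isovector $\omega\pi^0$ mechanism and its interference. Removing this fraction lowers the estimate to about 0.52, which still violates (\ref{need}).

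Unlike (\ref{main}), this comparison is only an estimate. It uses central values and the pole approximation, and the scan step is comparable to the assumed width. Mixing can also shift the pole width and branching fractions away from their flux-tube values. I therefore regard the narrow $\omega_H(1500)$ as disfavored, and do not claim a statistical exclusion. A finer scan, or radiative-return data\cite{BaBar} with a full treatment of errors, could turn (\ref{main}) into a limit in mass, width and branching fraction that holds for every value of the photon coupling.

\section{Acknowledgements}

The question and the hybrid parameters are taken from Barnes.\cite{Barnes} The case $\kappa=1$ is contained in the line shapes of Fano, Cooper and Starace,\cite{Fano,FC,Starace} and the rank-one form of the residue is standard (see for example Mizuyama\cite{Mizuyama}). The product (\ref{kappa}) is Carleson's separation constant.\cite{Carleson} The partner of a rational function is a familiar tool in approximation theory,\cite{LMR} and Step~2 adapts ideas of Visser\cite{Visser} and Clark.\cite{Clark} What I believe to be new is the bound (\ref{main}) for overlapping resonances, its optimality, and its application to hybrids.

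\end{document}
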